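\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}_N}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Integrals of tau functions which are tau functions in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Natanzon and Orlov integrated multicomponent KP tau functions over Ginibre and unitary matrices attached to the edges of an embedded graph. For graphs on the sphere they found cases where the integral is again a tau function. We construct explicit integrands for which the integral is a hypergeometric tau function on an arbitrary closed surface, orientable or not. For a graph of genus $g$ with $D$ faces the construction applies when $D=\sum k_i$ and $g=\sum k_i(k_i-1)/2$ with positive integers $k_i$. We prove that this condition is also necessary for integrands of positive type, and for all integrands when $D\le2$. The least number of faces which admits a solvable integrand of positive type is $\sqrt{2g}+O(g^{1/4})$.
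\end{abstract}

\noindent\textbf{Key words:} tau functions, random matrices, embedded graphs, Schur polynomials, Cauchy determinant, BKP hierarchy, differential modules

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 37K10, 05E05, 15B52, 14M15

\section{Introduction}

Our main results are Propositions \ref{integral} and \ref{main} of Section \ref{results}. They concern the question of when an integral of a tau function is itself a tau function.

In \cite{NO} such integrals were attached to embedded graphs and evaluated as series over partitions $\lambda$. The surface enters these series through a power of the dimension of $\lambda$. Proposition 4 of \cite{NO} identifies certain of the series with hypergeometric tau functions when the Euler characteristic is $2$. The projective plane leads in the same way to the BKP hierarchy \cite{NOF}. The models were developed in \cite{AOV,O22,O25,LMO}; see also \cite{AMMN} for the related Hurwitz series, and \cite{O23} for a variant with sums over a restricted class of partitions. In \cite{O22,O25,LMO} the sphere is listed as a condition for obtaining a two-component KP tau function from the integrands studied there.

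We show that this condition comes from the choice of integrand. There is a $k$-component tau function which, placed on $k$ faces, cancels exactly $k(k-1)/2$ handles. Products of these functions give solvable models on every closed surface. We then prove that no other pair (number of faces, genus) can be reached by an integrand of positive type. For arbitrary integrands we prove a weaker bound, which is exact for one and two faces. We do not know whether positivity can be dropped for three or more faces.

The construction has two known ingredients. Cauchy determinants in the Frobenius coordinates of several partitions are used for Nekrasov functions in \cite{GM,GL}. Confluent determinants produce the exponent $k^2$ in the theory of $\beta$-ensembles \cite{Sin}. The converse rests on a bound for the order to which a curve in a Grassmannian meets itself along the diagonal (Lemma \ref{free}). Orders of this kind are studied in \cite{AZ,LLR}. Our proof borrows the idea of the Harder--Narasimhan filtration \cite{HN} and the convexity behind the classical Pl\"ucker formulas.

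The rest of this section fixes notation.

\subsection{Preliminaries}

\paragraph{Schur functions.} We write $s_\lambda(\bp)$ for the Schur function of the power sums $\bp=(p_1,p_2,\dots)$ \cite{Mac}. For an $N\times N$ matrix $X$, the symbol $s_\lambda(X)$ means that $p_m=\tr X^m$, and the same convention applies to tau functions. The polynomials $s_\lambda(X)$ with $\ell(\lambda)\le N$ are linearly independent, and the others vanish. Let
\begin{equation}\label{cauchy}
C(x,y)=\det\Big[\frac1{x_i+y_j}\Big]=\frac{\prod_{i<j}(x_j-x_i)(y_j-y_i)}{\prod_{i,j}(x_i+y_j)}
\end{equation}
be the Cauchy determinant. In Frobenius coordinates $\lambda=(\alpha_1,\dots,\alpha_\kappa|\beta_1,\dots,\beta_\kappa)$, the Giambelli formula gives
\begin{equation}\label{dim}
d_\lambda:=s_\lambda(1,0,0,\dots)=\frac{C(\alpha+\frac12,\beta+\frac12)}{\prod_i\alpha_i!\,\beta_i!}.
\end{equation}

\paragraph{Content products.} For a function $r$ on $\mathbb Z$ put $r_\lambda=\prod_{(i,j)\in\lambda}r(j-i)$. Equivalently,
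\begin{equation}\label{content}
r_\lambda=\prod_{i=1}^\kappa u(\alpha_i)v(\beta_i),\qquad u(\alpha)=r(0)\cdots r(\alpha),\quad v(\beta)=r(-1)\cdots r(-\beta).
\end{equation}
For $r(j)=N+j$ we write $(N)_\lambda$. With $h_i=\lambda_i+N-i$ one has
\begin{equation}\label{shifted}
s_\lambda(\I)=(N)_\lambda d_\lambda,\qquad (N)_\lambda=\prod_{i=1}^N\frac{h_i!}{(N-i)!},\qquad d_\lambda=\frac{\Delta(h)}{\prod_ih_i!},
\end{equation}
where $\Delta(h)=\prod_{i<j}(h_i-h_j)$. The series
\begin{equation}\label{hyp}
\sum_\lambda r_\lambda s_\lambda(\bp)s_\lambda(\tilde\bp)\qquad\text{and}\qquad\sum_{\ell(\lambda)\le N}r_\lambda s_\lambda(\bp)
\end{equation}
are called \emph{hypergeometric} tau functions. The first solves the Toda lattice, or two-component KP, hierarchy \cite{KMMM,OS}. The second solves the BKP hierarchy of Kac and van de Leur \cite{OST}.

\paragraph{Multicomponent tau functions.} Take a $D$-component KP tau function with zero discrete times and $\tau(0)=1$. It is described by its affine coordinates, an arbitrary family of $D\times D$ matrices $\A(\alpha,\beta)=[\A^{ab}(\alpha,\beta)]$ with $\alpha,\beta\ge0$ (see \cite{JM,NO}):
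\begin{equation}\label{tau}
\tau(\bp^1,\dots,\bp^D)=\sum_{\lambda^1,\dots,\lambda^D}\det\big[\A^{ab}(\alpha^a_i,\beta^b_j)\big]_{(a,i),(b,j)}\ \prod_{a=1}^Ds_{\lambda^a}(\bp^a).
\end{equation}
Here $\lambda^a=(\alpha^a|\beta^a)$, and rows and columns are ordered in the same way. By an \emph{integrand} we always mean a series (\ref{tau}). Its \emph{diagonal part} is the coefficient at $\lambda^1=\dots=\lambda^D=\lambda$, which is the block determinant
\[
\A(\lambda)=\det\big[\A(\alpha_i,\beta_j)\big]_{i,j=1}^\kappa .
\]

\paragraph{Positive type.} We say that $\tau$ is of \emph{positive type} if
\[
\A(\alpha,\beta)=G(\alpha)P(\alpha,\beta)G'(\beta),
\]
where $G(\alpha)$, $G'(\beta)$ are arbitrary complex $D\times D$ matrices and the infinite matrix $[P^{ab}(\alpha,\beta)]$ is Hermitian positive semidefinite. The class is closed under products of tau functions in separate sets of times. The matrix $[(\alpha+\beta+1)^{-1}]$ is positive, so by (\ref{dim}) and (\ref{content}) the class contains every series $\sum r_\lambda d_\lambda s_\lambda(W)$. These include the usual face weights: $e^{\tr W}$, $\det(1-W)^{-c}$ and the chiral heat kernel of Yang--Mills theory.

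\subsection{Ginibre, unitary and mixed ensembles}

Let $Z_1,\dots,Z_n$ be independent $N\times N$ random matrices. Of these, $n_1$ are Haar unitary. The other $n_2=n-n_1$ are complex Ginibre matrices, with density proportional to $e^{-N\tr ZZ^\dag}$. We put $Z_{-i}=Z_i^\dag$ and denote the expectation by $\E$.

\section{Solvable integrals of tau functions}\label{results}

\subsection{Graphs, words and dual words}

Let $\Gamma$ be a connected graph with $V$ vertices and $n\ge1$ edges which cuts a closed oriented surface into discs. Label the two sides of the $i$-th edge by $i$ and $-i$. The faces are then the cycles of a permutation $\varphi$ of $\{\pm1,\dots,\pm n\}$, and the vertices are the cycles of $i\mapsto-\varphi(i)$.

Fix source matrices $C_{\pm1},\dots,C_{\pm n}$. A face $(i_1\dots i_l)$ carries the \emph{dressed word} $W=Z_{i_1}C_{i_1}\cdots Z_{i_l}C_{i_l}$. A vertex $(j_1\dots j_l)$ carries the \emph{dual word} $W^*=C_{j_1}\cdots C_{j_l}$. Each source occurs in exactly one dual word, so the values of the dual words can be prescribed freely.

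We keep $D\ge1$ faces as discs and replace the other $M\ge0$ faces by M\"obius strips. The resulting surface $\Sigma$ may be any closed connected surface. We write its Euler characteristic as
\begin{equation}\label{euler}
V-n+D=\epsilon-2g,\qquad\epsilon\in\{1,2\},\quad g\in\mathbb Z_{\ge0}.
\end{equation}
If $\Sigma$ is orientable, then $\epsilon=2$ and $g$ is the genus.

\subsection{Integrals of Schur functions}

We use the following known result. The normalization is that of \cite{O25}.

\begin{Proposition}[{\cite[Proposition 2]{NO}}]\label{NO}
Let all $\lambda^a$ have length at most $N$. The expectation of $\prod_{a=1}^{D+M}s_{\lambda^a}(W_a)$ vanishes unless all $\lambda^a$ are equal to one partition $\lambda$. In that case it equals
\[
s_\lambda(\I)^{-n_1}\big(N^{|\lambda|}d_\lambda\big)^{-n_2}\prod_{v=1}^Vs_\lambda(W_v^*).
\]
\end{Proposition}

As in \cite{NO}, a M\"obius strip has the weight $\tau^B=\sum_\lambda s_\lambda$. The integral of $\tau$ is
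\[
J_N(\tau)=\E\Big(\tau(W_1,\dots,W_D)\prod_{j=1}^M\tau^B(W_{D+j})\Big).
\]
It is computed term by term and regarded as a formal series in $W_1^*$. Proposition \ref{NO}, (\ref{shifted}) and (\ref{euler}) give
\begin{equation}\label{J}
J_N(\tau)=\sum_{\ell(\lambda)\le N}\frac{\A(\lambda)}{d_\lambda^{\,D+2g}}\cdot\frac{d_\lambda^{\,\epsilon}}{N^{n_2|\lambda|}(N)_\lambda^{n_1}}\prod_{v=1}^V\frac{s_\lambda(W_v^*)}{d_\lambda}.
\end{equation}

\subsection{Tau functions whose diagonal part is a power of the dimension}

Let $\tau_k$ be the $k$-component tau function with affine coordinates
\begin{equation}\label{Ak}
\A^{ab}(\alpha,\beta)=\binom{a+b-2}{a-1}\frac{1}{(\alpha!\,\beta!)^k\,(\alpha+\beta+1)^{a+b-1}},\qquad a,b=1,\dots,k.
\end{equation}
It does not depend on $N$ or on the graph. For $k=1$ it is $e^{p_1}$.

\begin{Proposition}\label{tauk}
The diagonal part of $\tau_k$ is $d_\lambda^{\,k^2}$. The function $\tau_k$ is of positive type, and $\tau_k(X_1,\dots,X_k)$ is an entire function of the matrices $X_a$.
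\end{Proposition}

\begin{proof}
Apply (\ref{cauchy}) to the $\kappa k$ points $x_i+z_a$ and the $\kappa k$ points $y_j+z_b$. Divide by $\prod_{a<b}(z_b-z_a)^{2\kappa}$ and let all $z_a$ tend to zero. The product side tends to $C(x,y)^{k^2}$. The determinant tends to the determinant with entries
\[
\frac{\partial_x^{a-1}\partial_y^{b-1}}{(a-1)!\,(b-1)!}\,\frac1{x+y}\bigg|_{x=x_i,\,y=y_j}=(-1)^{a+b}\binom{a+b-2}{a-1}\frac1{(x_i+y_j)^{a+b-1}}.
\]
The signs of the rows and of the columns cancel. Now put $x=\alpha+\frac12$, $y=\beta+\frac12$ and use (\ref{dim}). This proves the first claim.

Apart from the factor $(\alpha!\beta!)^{-k}$, (\ref{Ak}) is the Gram matrix of the functions $s^{a-1}e^{-(\alpha+1/2)s}/(a-1)!$ in $L^2(0,\infty)$. So $\tau_k$ is of positive type.

These functions have norm at most $2^k$, and only minors of size at most $kN$ contribute for $N\times N$ matrices. By Hadamard's inequality the coefficients in (\ref{tau}) are at most $4^{k^2N}/\prod_{a,i}\alpha_i^a!$ in modulus. Since $|s_\lambda(X)|\le(N\|X\|)^{|\lambda|}$ and $|\lambda|\le N(\alpha_1+1)$, the series converges uniformly on bounded sets.
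\end{proof}

For a partition $\bk=(k_1,k_2,\dots)$ of $D$, split the $D$ components into groups of sizes $k_i$ and put $\tau_\bk=\prod_i\tau_{k_i}$. This is a $D$-component tau function of positive type. Its diagonal part is $d_\lambda^{\,q}$ with $q=\sum k_i^2$. The next statement says that no other exponent $q=D+2g$ occurs.

\begin{Proposition}\label{squares}
Let $q=D+2g$ with $g\in\mathbb Z_{\ge0}$. Suppose a $D$-component tau function of positive type has diagonal part $r_\lambda d_\lambda^{\,q}$, where $r$ has no zeros. Then $q=\sum k_i^2$ for some partition $\bk$ of $D$.
\end{Proposition}

The proof is given in Appendices \ref{curve}--\ref{end}.

\subsection{Solvable integrands}

Leave the first $\epsilon$ dual words free and set the others equal to $\I$. (If $V=1$ and $\epsilon=2$, read $W_2^*=\I$ below.) Then (\ref{J}) becomes
\begin{equation}\label{reduced}
J_N(\tau)=\sum_{\ell(\lambda)\le N}\frac{\A(\lambda)}{d_\lambda^{\,D+2g}}\,\rho_\lambda\prod_{v=1}^\epsilon s_\lambda(W_v^*),\qquad\rho(j)=N^{-n_2}(N+j)^{V-\epsilon-n_1}.
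\end{equation}

\noindent\textbf{Definition.} The integrand $\tau$ is \emph{solvable} on $\Gamma$ if, for every $N$, the series (\ref{reduced}) has the hypergeometric form $\sum_{\ell(\lambda)\le N}r_\lambda\prod_{v\le\epsilon}s_\lambda(W_v^*)$, where $r$ has no zeros and may depend on $N$.

\smallskip
The condition on zeros excludes trivial cases such as $\tau=1$. The values of $r$ are determined by $r_\lambda$ for one-row and one-column partitions. Comparing different $N$, we see that $\tau$ is solvable if and only if
\begin{equation}\label{criterion}
\A(\lambda)=r_\lambda\,d_\lambda^{\,D+2g}\quad\text{for all }\lambda,
\end{equation}
with a single function $r$ without zeros.

When there are two free words, the hypergeometric form is forced by the KP hierarchy itself. The following lemma is proved in Appendix \ref{KP}.

\begin{Lemma}\label{forced}
Let $c_\emptyset=1$ and $c_\lambda\ne0$ for $\ell(\lambda)\le N$. Suppose that for every $Y$ the series $\sum c_\lambda s_\lambda(X)s_\lambda(Y)$ is a KP tau function evaluated at $X$. Then $c_\lambda$ is a content product for $\ell(\lambda)\le N$.
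\end{Lemma}

\begin{Proposition}\label{integral}
Suppose that the positive integers $k_i$ satisfy
\begin{equation}\label{condition}
\sum_ik_i=D,\qquad\sum_i\binom{k_i}2=g.
\end{equation}
Then for all $N$, all mixed ensembles and all sources,
\begin{equation}\label{answer}
J_N(\tau_\bk)=\sum_{\ell(\lambda)\le N}\frac{d_\lambda^{\,\epsilon}}{N^{n_2|\lambda|}(N)_\lambda^{n_1}}\prod_{v=1}^V\frac{s_\lambda(W_v^*)}{d_\lambda}.
\end{equation}
In particular, $\tau_\bk$ is solvable on $\Gamma$.
\end{Proposition}

\begin{proof}
By (\ref{condition}), $\sum k_i^2=D+2g$. Substitute Proposition \ref{tauk} into (\ref{J}).
\end{proof}

\paragraph{Orientable case.} Let $W_1^*$ and $W_2^*$ have eigenvalues $x_i$ and $y_i$, and let the other dual words equal $\I$. By (\ref{shifted}) and the Cauchy--Binet formula, (\ref{answer}) is a single determinant in every genus:
\begin{equation}\label{det}
J_N(\tau_\bk)=\frac{\det\big[\sum_{h\ge0}w_h(x_iy_j)^h\big]_{i,j=1}^N}{w_0\cdots w_{N-1}\,\Delta(x)\Delta(y)},\qquad w_h=N^{-n_2h}(h!)^{V-2-n_1}.
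\end{equation}
If all the matrices $Z_i$ are unitary, the integral converges by Proposition \ref{tauk}, and (\ref{det}) is an identity of entire functions.

\begin{Example}
Take $k\ge2$ and $n=k^2$ Ginibre matrices. Let $\varphi(i)=-(i+1)$ and $\varphi(-i)=i+k-1$ for $i>0$, with edge numbers taken modulo $k^2$. This graph has two vertices and $k$ faces, so its genus is $\binom k2$. By (\ref{answer}) and the Cauchy--Littlewood identity,
\[
\E\,\tau_k(W_1,\dots,W_k)=\det\big(1-N^{-k^2}W_1^*\otimes W_2^*\big)^{-1}.
\]
For $k=2$ this is a model on the torus:
\[
\E\,\tau_2\big(Z_1XZ_2^\dag Z_3Z_4^\dag,\ Z_2Z_3^\dag Z_4Z_1^\dag Y\big)=\det\big(1-N^{-4}X\otimes Y\big)^{-1}.
\]
\end{Example}

\paragraph{Non-orientable case.} If the Euler characteristic is even, (\ref{det}) holds without change. If it is odd, then $\epsilon=1$, and (\ref{reduced}) is the BKP tau function $\sum_{\ell(\lambda)\le N}\rho_\lambda s_\lambda(W_1^*)$. The projective plane is the case $g=0$.

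\begin{Remark}\label{twist}
Multiply the first row of each block $\A(\alpha,\beta)$ by $u(\alpha)$ and the first column by $v(\beta)$. This preserves positive type and, by (\ref{content}), inserts an arbitrary content product into (\ref{answer}).

If some $k_i=1$, the factor $e^{\tr W}$ may be replaced by $\exp\sum_m\frac1mp_m\tr W^m$. This inserts $s_\lambda(\bp)/d_\lambda$, so the couplings $\bp$ can take the place of a free dual word. For $\bk=(1,\dots,1)$ these are the known solvable models on the sphere and the projective plane.
\end{Remark}

\paragraph{Classification of graphs.} We can now say exactly which graphs are solvable.

\begin{Proposition}\label{main}
The graph $\Gamma$ admits a solvable integrand of positive type if and only if (\ref{condition}) has a solution in positive integers. In particular, the largest possible $g$ for $D$ faces is $\binom D2$.
\end{Proposition}

\begin{proof}
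Sufficiency is Proposition \ref{integral}. Necessity follows from (\ref{criterion}) and Proposition \ref{squares}.
\end{proof}

The set of admissible genera has gaps. It is $\{0,1,3\}$ for three faces and $\{0,1,2,3,6\}$ for four.

\begin{Corollary}
Let $D(g)$ be the least value of $\sum k_i$ subject to $\sum\binom{k_i}2=g$. A solvable integrand of positive type exists exactly when $D\ge D(g)$, and
\[
\sqrt{2g}<D(g)\le\sqrt{2g}+3(8g)^{1/4}+4 .
\]
For $g=1,\dots,10$ the values of $D(g)$ are $2,4,3,5,7,4,6,8,7,5$.
\end{Corollary}

\begin{proof}
Parts equal to $1$ increase $D$ without changing $g$. The lower bound follows from $g\le\binom D2$. For the upper bound take the largest $k_1$ with $\binom{k_1}2\le g$. Then $g-\binom{k_1}2\le k_1-1\le\sqrt{2g}$. By Gauss's theorem on triangular numbers, the remainder is a sum of three numbers $\binom k2$. Each of them has $k\le(8g)^{1/4}+1$.
\end{proof}

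Without positivity the number of faces still bounds the genus.

\begin{Proposition}\label{general}
Let $\tau$ be any integrand. Suppose that for one value $N\ge2$ the series (\ref{reduced}) has the hypergeometric form, with $r$ free of zeros. Then $D+2g<\binom{2D}D$. Hence for $D\le2$ Proposition \ref{main} holds without the assumption of positive type.
\end{Proposition}

\begin{proof}
Put $q=D+2g$ and take $\lambda=(\alpha_1,\alpha_2|1,0)$, which has length $2$. By (\ref{cauchy})--(\ref{content}),
\[
\A(\lambda)=w(\alpha_1)w(\alpha_2)(\alpha_1-\alpha_2)^q
\]
for some $w$ without zeros. Regard this as a matrix with rows $q<\alpha_1\le2q+1$ and columns $0\le\alpha_2\le q$. The binomial formula factors it into invertible diagonal and Vandermonde matrices, so its rank is $q+1$.

On the other hand, expand the $2D\times2D$ determinant $\A(\lambda)$ along its first $D$ rows. This gives $\binom{2D}D$ terms, each a function of $\alpha_1$ times a function of $\alpha_2$. Thus $q+1\le\binom{2D}D$. For $D=1$ this means $g=0$, and for $D=2$ it means $g\le1$.
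\end{proof}

\subsection{Discrete ensembles with $\beta>2$}

Let $\bk$ now be any partition of $D$. Take $W_1^*=z\I$ and set the other dual words equal to $\I$. Insert a content product into $\tau_\bk$ as in Remark \ref{twist}. By (\ref{shifted}) and (\ref{J}), the integral is proportional to
\[
\sum_{h_1>\dots>h_N\ge0}\Delta(h)^\beta\prod_{i=1}^Nz^{h_i}w(h_i),\qquad\beta=\epsilon-2g+\sum_ik_i(k_i-1),
\]
and any weight $w$ without zeros can be obtained. For $\bk=(1,\dots,1)$ the exponent is the Euler characteristic, so $\beta\le2$ as in \cite{NO}. Other choices of $\bk$ give every integer $\beta$. For example, $\tau_2$ gives $\beta=4$ on the sphere and $\beta=3$ on the projective plane.

\appendix
\section{Appendices}

\subsection{Proof of Lemma \ref{forced}}\label{KP}

For $N=1$ there is nothing to prove, so let $N\ge2$. Identify $\lambda$ with the set $\{h_1,\dots,h_N\}$. Fix a set $T$ of $N-2$ nonnegative integers and four more, $z_1<z_2<z_3<z_4$. Let the subscript $ij$ stand for $T\cup\{z_i,z_j\}$. The Schur coefficients $\pi_\lambda$ of a KP tau function satisfy the Pl\"ucker relation
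\[
\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23}=0 .
\]
This holds both for $\pi_\lambda=s_\lambda(Y)$ and for $\pi_\lambda=c_\lambda s_\lambda(Y)$. Hence
\[
(c_{12}c_{34}-c_{14}c_{23})\,s_{12}(Y)s_{34}(Y)=(c_{13}c_{24}-c_{14}c_{23})\,s_{13}(Y)s_{24}(Y).
\]

The leading monomial of $s_\lambda s_{\lambda'}$ is $y^{\lambda+\lambda'}$. Put $l=1+\#\{h\in T:h>z_3\}$, and add the $l$ largest elements of each of the two sets in a product. The total is strictly larger for the pair $13,24$ than for the pair $12,34$. So the two products have different leading monomials, and
\[
c_{12}c_{34}=c_{13}c_{24}=c_{14}c_{23}.
\]

Now let $T'$ be a set of $N-1$ elements which avoids $h-1$ and $h$. By these equalities, the ratio $c_{T'\cup\{h\}}/c_{T'\cup\{h-1\}}$ does not change when one element of $T'$ is replaced. So it depends only on $h$. It is the factor by which $c_\lambda$ changes when a node of content $h-N$ is added. \qed

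\subsection{From a Gram matrix to a holomorphic curve}\label{curve}

We begin the proof of Proposition \ref{squares}. Write $P^{ab}(\alpha,\beta)=\langle e_{a\alpha},e_{b\beta}\rangle$ with vectors of a Hilbert space $H$. The scalar product is linear in the first argument. Put $\omega_\alpha=e_{1\alpha}\wedge\dots\wedge e_{D\alpha}$.

The diagonal part does not vanish on hooks, so $G(\alpha)$ and $G'(\beta)$ are invertible. By (\ref{dim}) and (\ref{content}) there are functions $u,v$ without zeros such that, for strictly decreasing sequences,
\begin{equation}\label{gram}
\langle\omega_{\alpha_1}\wedge\dots\wedge\omega_{\alpha_m},\ \omega_{\beta_1}\wedge\dots\wedge\omega_{\beta_m}\rangle=C(\alpha+\tfrac12,\beta+\tfrac12)^q\prod_{i=1}^mu(\alpha_i)v(\beta_i).
\end{equation}
Both sides vanish when an index is repeated. They change by the same sign under permutations, because $q\equiv D\pmod2$. So (\ref{gram}) holds for all sequences.

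Since $u(0)v(0)=\|\omega_0\|^2>0$, we may assume $u(0)=v(0)>0$. Hermitian symmetry at $m=1$ then gives $v=\bar u$. After dividing $\omega_\alpha$ by $u(\alpha)$ we have $u=v=1$.

Let $\Pi=\{\operatorname{Re}x>\frac14\}$. The points $\alpha+\frac12$ violate the Blaschke condition in $\Pi$. Hence a bounded holomorphic function on $\Pi$ which vanishes at all of them is zero. We refer to this as \emph{uniqueness}.

The vectors $f_x(s)=e^{-xs}$ in $L^2\big((0,\infty),s^{q-1}ds/(q-1)!\big)$ satisfy $\langle f_x,f_y\rangle=(x+\bar y)^{-q}$. By uniqueness, a vector orthogonal to all $f_{\alpha+1/2}$ is orthogonal to every $f_x$ with $x\in\Pi$. So $f_x$ lies in the closed span of the $f_{\alpha+1/2}$. By (\ref{gram}), the map $f_{\alpha+1/2}\mapsto\omega_\alpha$ extends to an isometry of this span into $\Lambda^DH$.

Let $\omega(x)$ be the image of $f_x$. It is bounded and holomorphic on $\Pi$. Apply uniqueness to (\ref{gram}) in each variable separately. We obtain
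\begin{equation}\label{norm}
\|\omega(x_1)\wedge\dots\wedge\omega(x_m)\|^2=C(x,\bar x)^q=\frac{\prod_{i<j}|x_i-x_j|^{2q}}{\prod_{i,j}(x_i+\bar x_j)^q},\qquad x_i\in\Pi.
\end{equation}

Next we factor $\omega(x)$. Write $\omega_0=\varepsilon_1\wedge\dots\wedge\varepsilon_D$ with orthonormal $\varepsilon_a$. Define bounded maps $\iota_a:\Lambda^DH\to H$ by
\[
\langle\iota_a\eta,h\rangle=\langle\eta,\ \varepsilon_1\wedge\dots\wedge\varepsilon_{a-1}\wedge h\wedge\varepsilon_{a+1}\wedge\dots\wedge\varepsilon_D\rangle .
\]
For decomposable $\eta$, the formula for the determinant of a cofactor matrix gives
\[
\iota_1\eta\wedge\dots\wedge\iota_D\eta=\langle\eta,\omega_0\rangle^{D-1}\eta .
\]
By uniqueness this holds for $\eta=\omega(x)$. Since $\langle\omega(x),\omega_0\rangle=(x+\frac12)^{-q}\ne0$, we get $\omega(x)=e_1(x)\wedge\dots\wedge e_D(x)$ with holomorphic $e_a:\Pi\to H$.

\subsection{Orders of vanishing in differential modules}

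Let $\K$ be the field of meromorphic functions on $\Pi$, and let $\K[\partial]$ be the ring of differential operators over it. This ring is a left and right principal ideal domain. Consequently a finitely generated left module has a torsion submodule of finite dimension over $\K$, and it is free if that submodule is zero \cite[Chapter 2]{PS}. Below, dimensions, subspaces and exterior products are taken over $\K$, and $\rk$ is the rank over $\K[\partial]$.

For an element $v$ of a module $\M$ put $v[t]=\sum_jt^j\partial^jv/j!\in\M[[t]]$. Then $(cv)[t]=c[t]v[t]$ for $c\in\K$, and $\partial_tv[t]=(\partial v)[t]$. For a subspace $S$ with basis $v_1,\dots,v_p$ put
\[
\omega_S[t]=v_1[t]\wedge\dots\wedge v_p[t].
\]
A change of basis multiplies this series by a unit of $\K[[t]]$.

\begin{Lemma}\label{free}
Let $\M$ be free of finite rank, let $L\ne0$ be a finite-dimensional subspace, and let $\mu$ be rational. Suppose that $\dim(L\cap\M')\le\mu\rk\M'$ for every submodule $\M'$. Then every finite-dimensional subspace $S$ satisfies
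\[
\nu(S):=\ord_t\big(\omega_S[t]\wedge\omega_L[0]\big)\le\mu\dim S .
\]
If equality holds for $S=L$, then $\mu$ is an integer.
\end{Lemma}

\begin{proof}
\emph{Step 1: the order is a dimension.} Let $\cP(S)\subset t^{-1}\M[t^{-1}]$ be the space of principal parts of the series $\sum c_i(t)v_i[t]$ with $c_i\in\K((t))$. Such a series has no pole only if no $c_i$ has a pole. Let $\cQ(S)$ consist of the elements of $\cP(S)$ whose coefficients all lie in $L$.

Elimination over $\K[[t]]$ gives a basis $y_i$ of the $\K[[t]]$-span of the $v_i[t]$ with the following property. The image of $y_i$ in $(\M/L)[[t]]$ is $t^{s_i}z_i(t)$, and the vectors $z_i(0)$ are linearly independent. We put $s_i=\infty$ if the image is zero. Then $\nu(S)=\sum s_i$. The principal part of $\sum c_iy_i$ lies in $\cQ(S)$ exactly when each $c_i$ has a pole of order at most $s_i$. Hence
\[
\nu(S)=\dim\cQ(S).
\]
In particular $\nu$ is monotone in $S$.

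\smallskip
\emph{Step 2: differentiation.} Put $S^+=S+\partial S$ and $S^-=\{v\in S:\partial v\in S\}$. The operator $\partial$ induces a $\K$-linear isomorphism $S/S^-\to S^+/S$. So $\dim S^++\dim S^-=2\dim S$.

Choose the basis of $S$ so that $v_{l+1},\dots,v_p$ span $S^-$. Then $v_1,\dots,v_p,\partial v_1,\dots,\partial v_l$ is a basis of $S^+$. In this basis, for $i\le l$, the coefficient of $(\partial v_i)[t]$ in $\partial_t\sum c_jv_j[t]$ is $c_i$. Thus for $\xi\in\cP(S)$,
\begin{equation}\label{lower}
\partial_t\xi\in\cP(S^+),\qquad\text{and}\qquad\partial_t\xi\in\cP(S)\iff\xi\in\cP(S^-).
\end{equation}
Therefore $\partial_t$ embeds $\cQ(S)/\cQ(S^-)$ into $\cQ(S^+)/\cQ(S)$, which gives
\begin{equation}\label{convex}
2\nu(S)\le\nu(S^+)+\nu(S^-).
\end{equation}

\smallskip
\emph{Step 3: a linear bound.} Fix free generators of $\M$. Let $\M_J$ be the subspace of elements of order at most $J$ in $\partial$, with $\M_{-1}=0$. For a submodule $\M'$ put $\M'_J=\M'\cap\M_J$. Since $\partial$ raises the order by exactly one, $(\M'_J)^-=\M'_{J-1}$. We claim that
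\begin{equation}\label{linear}
\nu(\M'_J)\le(J+1)\dim(L\cap\M').
\end{equation}

The coefficients of any $\xi\in\cQ(\M'_J)$ lie in $L\cap\M'$. If the residue of $\xi$ is zero, then $\xi=\partial_t\eta$ with $\eta\in t^{-1}(L\cap\M')[t^{-1}]$. By induction on the order of the pole, $\eta\in\cP(\M'_I)$ for some $I$. As long as $I\ge J$, (\ref{lower}) allows us to lower $I$ by one. So $\eta\in\cQ(\M'_{J-1})$.

It follows that $\nu(\M'_J)\le\nu(\M'_{J-1})+\dim(L\cap\M')$. This proves (\ref{linear}), and shows that $\nu$ is always finite.

\smallskip
\emph{Step 4: the inequality.} Put $\phi(S)=\nu(S)-\mu\dim S$. Let $S\subset\M_J$ with $J\ge0$, and let $\M'$ be the submodule generated by $S$. The space $S_j=S+\partial S+\dots+\partial^jS$ lies in $\M'_{J+j}$. The space $S$ contains $\rk\M'$ elements which are independent over $\K[\partial]$, so $\dim S_j\ge(j+1)\rk\M'$. By (\ref{linear}) and the hypothesis,
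\begin{equation}\label{bounded}
\phi(S_j)\le J\dim L\qquad\text{for all }j\ge0.
\end{equation}

Let $\Phi(J)$ be the maximum of $\phi$ over the subspaces of $\M_J$. Then $\Phi(-1)=0$ and $\Phi$ is nondecreasing. If $S$ attains $\Phi(J)$, then (\ref{convex}) gives
\begin{equation}\label{Phi}
2\Phi(J)\le\phi(S^+)+\phi(S^-)\le\Phi(J+1)+\Phi(J-1).
\end{equation}
So the increments of $\Phi$ are nondecreasing. They are bounded, by (\ref{bounded}) with $j=0$, and they lie in the discrete set $\mathbb Z+\mu\mathbb Z$. Hence they are eventually constant.

For large $J$ both inequalities in (\ref{Phi}) are therefore equalities, and $S^+$ attains $\Phi(J+1)$. Iterating, $\Phi(J+j)=\phi(S_j)$, which is bounded in $j$ by (\ref{bounded}). So the eventual increment is zero. Then all increments are zero, $\Phi\equiv0$, and $\phi\le0$.

\smallskip
\emph{Step 5: integrality.} Since $\phi\le0$, (\ref{convex}) shows that $\phi(S)=0$ implies $\phi(S^-)=0$. If $\phi(L)=0$, then $\phi$ vanishes on all the spaces
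\[
L^{(j)}=\{v:\ v,\partial v,\dots,\partial^jv\in L\}.
\]
These are zero for large $j$, because $\M$ is free. Choose $k\ge1$ with $S=L^{(k-1)}\ne0$ and $L^{(k)}=0$. For $v\in S$ we have $v[t]=t^k\partial^kv/k!+O(t^{k+1})$ modulo $L$. The map $\partial^k:S\to\M/L$ is $\K$-linear and injective. Hence $\nu(S)=k\dim S$, and $\phi(S)=0$ gives $\mu=k$.
\end{proof}

\subsection{End of the proof of Proposition \ref{squares}}\label{end}

Let $L$ be the $\K$-span of the functions $e_1,\dots,e_D$ of Appendix \ref{curve}. Let $\M$ be the $\K$-span of all their derivatives, with $\partial=d/dx$. By Cramer's rule, vector functions which are independent over $\K$ are independent at a generic point of $\Pi$. So an element of $\Lambda^p\M$ is zero exactly when it vanishes as a function.

Put $x_i=x+t_i$ in (\ref{norm}). We obtain two facts:
\begin{itemize}
\item[(a)] the series $\omega_L[t]\wedge\omega_L[0]$ has order $q$ in $t$;
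\item[(b)] for every $m$, the series $\omega_L[t_1]\wedge\dots\wedge\omega_L[t_m]$ has a nonzero term of total degree $q\binom m2$.
\end{itemize}

\paragraph{The filtration.} Let $T$ be the torsion submodule of $\M$. Then $L\cap T=0$, since otherwise the series in (b) would vanish for $m>\dim T$. We build submodules $T=F_0\subset F_1\subset\dots\subset F_s=\M$ with free quotients $\M/F_a$.

Given $F_{a-1}\neq\M$, let $\bar L$ be the image of $L$ in $\M/F_{a-1}$. Choose a nonzero submodule $\M^a$ of this quotient which maximizes $\dim(\bar L\cap\M^a)/\rk\M^a$. The ratio takes only finitely many values. Saturating a submodule keeps its rank and does not decrease the ratio, so we take $\M^a$ saturated. Let $F_a$ be its preimage, and put
\[
L_a=\bar L\cap\M^a,\qquad D_a=\dim L_a,\qquad l_a=\rk\M^a,\qquad\mu_a=D_a/l_a .
\]

Then $\sum D_a=D$. We have $\mu_a>0$, because $\bar L$ generates $\M/F_{a-1}$. Comparing $\M^a$ with $F_{a+1}/F_{a-1}$ gives $\mu_a\ge\mu_{a+1}$. Each triple $(\M^a,L_a,\mu_a)$ satisfies the hypothesis of Lemma \ref{free}.

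The modules $\M^a$ are free, so we may identify $F_a=T\oplus\M^1\oplus\dots\oplus\M^a$ as modules. Choose a basis of $L$ adapted to the filtration. Its $a$-th group consists of $D_a$ vectors of $F_a$ which project to a basis of $L_a$.

\paragraph{Lower bound for $q$.} Fix a basis of $T$ and free generators of each $\M^a$. For given $m$, assign the weight $j-m\mu_a$ to $\partial^jf$, where $f$ is a generator of $\M^a$. Assign the weight $-m\mu_1$ to the basis vectors of $T$. These vectors form a $\K$-basis of $\M$. The sum of all its negative weights is
\[
-\tfrac12m^2\sum_al_a\mu_a^2+O(m)=-\tfrac12m^2\sum_a\mu_aD_a+O(m).
\]
Every exterior product of distinct basis vectors has at least this weight.

Let $e$ belong to the $a$-th group of the basis of $L$. Since $\mu_1\ge\dots\ge\mu_a$, the vector $\partial^je$ involves only basis vectors of weight at most $j+c-m\mu_a$. Here $c$ does not depend on $j$ or $m$. So the nonzero term in (b) involves only exterior products of weight at most
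\[
q\binom m2+cmD-m^2\sum_a\mu_aD_a .
\]
Compare the two estimates and let $m\to\infty$. This gives
\begin{equation}\label{qlower}
q\ge\sum_a\mu_aD_a .
\end{equation}

\paragraph{Upper bound for $q$.} The basis of $L$ is block triangular with respect to the decomposition of $\M$. Hence the component of $\omega_L[t]\wedge\omega_L[0]$ in $\bigotimes_a\Lambda^{2D_a}\M^a$ is
\[
\pm\bigotimes_a\big(\omega_{L_a}[t]\wedge\omega_{L_a}[0]\big).
\]
The order of a series is at most the order of any of its components. By (a) and Lemma \ref{free},
\[
q\le\sum_a\ord_t\big(\omega_{L_a}[t]\wedge\omega_{L_a}[0]\big)\le\sum_a\mu_aD_a .
\]

Together with (\ref{qlower}), this forces equality in Lemma \ref{free} for every $L_a$. So all $\mu_a$ are integers, and
\[
D=\sum_al_a\mu_a,\qquad q=\sum_al_a\mu_a^2 .
\]
The required partition $\bk$ has $l_a$ parts equal to $\mu_a$ for each $a$. \qed

\begin{thebibliography}{99}
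\bibitem{AZ} A. Agrachev, I. Zelenko, \textit{Geometry of Jacobi curves I}, J. Dyn. Control Syst. 8 (2002) 93--140.
\bibitem{AMMN} A. Alexandrov, A. Mironov, A. Morozov, S. Natanzon, \textit{On KP-integrable Hurwitz functions}, JHEP 11 (2014) 080; arXiv:1405.1395.
\bibitem{AOV} N. Amburg, A. Orlov, D. Vasiliev, \textit{On products of random matrices}, Entropy 22 (2020) 972.
\bibitem{GL} P. Gavrylenko, O. Lisovyy, \textit{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, arXiv:1608.00958.
\bibitem{GM} P. Gavrylenko, A. Marshakov, \textit{Free fermions, W-algebras and isomonodromic deformations}, arXiv:1605.04554.
\bibitem{HN} G. Harder, M. S. Narasimhan, \textit{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975) 215--248.
\bibitem{JM} M. Jimbo, T. Miwa, \textit{Solitons and infinite dimensional Lie algebras}, Publ. RIMS 19 (1983) 943--1001.
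\bibitem{KMMM} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov, \textit{Generalized Kazakov--Migdal--Kontsevich model: group theory aspects}, Int. J. Mod. Phys. A10 (1995) 2015.
\bibitem{LMO} C. Li, A. Mironov, A. Yu. Orlov, \textit{Tau functions of the UC hierarchy as partition functions of matrix models}, arXiv:2506.12867.
\bibitem{LLR} D. Li, Y. Li, F. Russo, \textit{Geometry of $m$-direct-sum morphisms}, arXiv:2610.38184.
\bibitem{Mac} I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, Clarendon Press, 1995.
\bibitem{NO} S. M. Natanzon, A. Yu. Orlov, \textit{Integrals of tau functions}, arXiv:1911.02003.
\bibitem{NOF} S. M. Natanzon, A. Yu. Orlov, \textit{Hurwitz numbers from Feynman diagrams}, arXiv:2006.07396.
\bibitem{O22} A. Yu. Orlov, \textit{Integrals of tau functions I: Round dance tau function and multi-matrix integrals}, arXiv:2211.14268.
\bibitem{O23} A. Yu. Orlov, \textit{Series over fat partitions: matrix models and discrete ensembles}, arXiv:2311.12027.
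\bibitem{O25} A. Yu. Orlov, \textit{SU(N) integrals and tau functions}, arXiv:2509.20213.
\bibitem{OS} A. Yu. Orlov, D. Scherbin, \textit{Fermionic representation for basic hypergeometric functions related to Schur polynomials}, arXiv:nlin/0001001.
\bibitem{OST} A. Yu. Orlov, T. Shiota, K. Takasaki, \textit{Pfaffian structures and certain solutions to BKP hierarchies I. Sums over partitions}, arXiv:1201.4518.
\bibitem{PS} M. van der Put, M. F. Singer, \textit{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{Sin} C. D. Sinclair, \textit{Ensemble averages when $\beta$ is a square integer}, Monatsh. Math. 166 (2012) 121--144.
\end{thebibliography}
\end{document}
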